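\documentclass[aps,prb,onecolumn,eqsecnum,amsmath,amssymb]{revtex4-2}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A Short Proof of the Guhr--Kohler Recursion for Radial Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guhr and Kohler expressed the matrix Bessel functions by a recursion in
the number of eigenvalues. For every $\beta>0$, this recursion yields a
normalized eigenfunction of the radial Laplacean which is symmetric in
its two arguments. We give an elementary proof of these statements. Two
partial fraction expansions show that a Gaussian average against the
recursively defined function preserves the leading part of every
symmetric polynomial. The symmetry and the differential equation each
follow from this fact in a few lines.
\end{abstract}

\maketitle

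\section{Introduction}
\label{intro}

The group integral
\begin{equation}
I_N(x,k)=\int dU\,\exp\left(i\Tr U^\dagger xUk\right)
\label{group}
\end{equation}
with diagonal matrices $x$ and $k$ has a closed form for the unitary
group, due to Harish--Chandra~\cite{HC} and to Itzykson and
Zuber~\cite{IZ}. In 2000, Guhr and Kohler~\cite{GK} treated the
orthogonal, unitary and unitary--symplectic groups, $\beta=1,2,4$, on an
equal footing by reducing $I_N$ to $I_{N-1}$. Their recursion makes sense
for all $\beta>0$. Their main result is that it then still produces a
normalized eigenfunction of the radial Laplacean, symmetric under the
exchange of $x$ and $k$.

The difficulty lies in general $\beta$, where there is no group. In
Ref.~\cite{GK}, the Laplacean is applied to an integral with moving
endpoints and a singular kernel, and the resulting $\delta$ distributions
are shown to cancel. The symmetry is treated separately, by an argument
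which has a gap, see the appendix.

Other approaches draw on larger theories. Okounkov and
Olshanski~\cite{OO} obtain a manifestly symmetric series from their
binomial formula for Jack polynomials. Amri~\cite{Amri} derives the
recursion from their integral formula for these polynomials, through a
limit of Heckman--Opdam functions. Sawyer~\cite{Saw} starts from the
trigonometric setting, and has also found a recursion for the
non--symmetric Dunkl kernel~\cite{Saw2}. Sun~\cite{Sun} uses
representation valued orbital integrals. Halln\"as and
Ruijsenaars~\cite{HR} base a hyperbolic counterpart on kernel identities.
The closely related intertwining of Dyson's Brownian motions was proved
for all $\beta>0$ by Ramanan and Shkolnikov~\cite{RS}, again with Jack
polynomials. In current work, the symmetry is still read off from the
Jack series~\cite{PX}.

Here we obtain the symmetry and the differential equation together, from
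one statement about degrees of polynomials. The kernel is never
differentiated, and all $\beta>0$ are treated at once. The prerequisites
are the Vandermonde determinant, Dirichlet's integral and the fundamental
theorem on symmetric polynomials.

Several ingredients are borrowed, although we prove what we use. The
first of our two changes of variables is that of Dixon~\cite{Dix} and
Anderson~\cite{And}. The second describes bordered Gaussian
matrices~\cite{FR}. Forrester~\cite{For} used it to construct the Gaussian
$\beta$--ensemble with a source, and his construction is the closest
relative of our Sec.~\ref{average}; see also Ref.~\cite{PX}. The
polynomials $H_d$ below and their Gaussian integrals are known from the
theory of generalized Hermite polynomials~\cite{BF,Ros}. Deducing the
symmetry of a kernel from that of a scalar product goes back to
Dunkl~\cite{Dun}. The use of two conditional expectations which both
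preserve degrees is familiar from Lancaster distributions~\cite{DKS}.
What is new, to our knowledge, is the direction of the argument. The
Gaussian formula is usually derived from the theory of the
eigenfunctions. We read off its leading term from the recursion itself
and show that this term implies the theorem.

Section~\ref{plane} illustrates the idea in one variable, and
Sec.~\ref{basics} fixes the notation. In Sec.~\ref{recursion} we state
the result, rewrite the measure and settle the group cases. The proof for
arbitrary $\beta$ is in Sec.~\ref{arbitrary}. As a supplement,
Sec.~\ref{calogero} gives the higher eigenvalue equations. We conclude in
Sec.~\ref{summary}.

\section{The Plane Wave Revisited}
\label{plane}

Let $\gamma_1$ be the standard Gaussian measure on the real line. For a
polynomial $f$, completing the square gives
\begin{equation}
e^{-k^2/2}\int d\gamma_1(x)\,f(x)\,e^{xk}
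=\int d\gamma_1(x)\,f(x+k)=f(k)+\text{terms of lower degree}.
\label{one}
\end{equation}
Hence the coefficient of $k^d$ in $e^{-k^2/2}e^{xk}$, which is a
polynomial of degree $d$ in $x$, is orthogonal to all polynomials of lower
degree. This forces it to solve Hermite's equation. Only the leading term
on the right of Eq.~(\ref{one}) enters this reasoning. We shall see that
the recursion hands exactly this information on from $N-1$ to $N$
variables.

\section{Basics and Notation}
\label{basics}

Fix $\beta>0$ and put $\theta=\beta/2$. We write $x^2=\sum_n x_n^2$, and
likewise for other vectors, as well as $\|x\|_\infty=\max_n|x_n|$ and
$\|k\|_1=\sum_n|k_n|$. Deleting $x_n$ from $x$ gives $x^{[n]}$. The
elementary symmetric polynomials are $e_r$, with $e_0=1$ and $e_{-1}=0$.
By $\cP_d$ we denote the real symmetric polynomials of degree at most $d$,
with $\cP_d=\{0\}$ for $d<0$. This space is spanned by the products
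$e_{r_1}\cdots e_{r_s}$ with $r_1+\cdots+r_s\le d$.

On the chamber $C_N=\{x_1<\cdots<x_N\}$, let
\begin{equation}
V(x)=\prod_{n<m}(x_m-x_n),\qquad W(x)=|V(x)|^\beta e^{-x^2/2}.
\end{equation}
Let $\gamma_N$ be the probability measure on $C_N$ with density
proportional to $W$, and put $\langle f,g\rangle=\int d\gamma_N\,fg$. The
radial Laplacean and its Gaussian companion are
\begin{equation}
\Delta_x=\sum_n\partial_n^2
+\beta\sum_{n<m}\frac{\partial_n-\partial_m}{x_n-x_m},
\qquad
L=\Delta_x-\sum_n x_n\partial_n=\frac1W\sum_n\partial_nW\partial_n ,
\end{equation}
where $\partial_n=\partial/\partial x_n$. We need two standard properties,
\begin{equation}
(L+d)\,\cP_d\subset\cP_{d-1},\qquad
\langle Lf,g\rangle=\langle f,Lg\rangle ,
\label{L}
\end{equation}
for symmetric polynomials $f,g$. For the first, note that
$(\partial_n-\partial_m)f$ is divisible by $x_n-x_m$. Thus $\Delta_x$ acts
on symmetric polynomials and lowers degrees by two, while
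$\sum_n x_n\partial_n$ multiplies each homogeneous part by its degree. The
second follows on integrating by parts. Since $\beta>0$, the weight $W$
vanishes on the walls of $C_N$ and has an integrable gradient, so both
sides equal $-\int d\gamma_N\,\nabla f\cdot\nabla g$.

\section{Recursion Formula}
\label{recursion}

We state the theorem in Sec.~\ref{statement}, bring its measure into two
convenient forms in Sec.~\ref{measure}, and treat the group integrals in
Sec.~\ref{groups}.

\subsection{Statement of the Result}
\label{statement}

For $N\ge2$ and $x\in C_N$, consider the points $y$ which interlace with
$x$,
\begin{equation}
x_1<y_1<x_2<\cdots<y_{N-1}<x_N .
\label{interlace}
\end{equation}
On this domain, define
\begin{equation}
d\mu(y,x)=\frac{\Gamma(N\theta)}{\Gamma(\theta)^N}\,
\frac{V(y)}{V(x)^{\beta-1}}\,R^{\theta-1}\,dy,\qquad
R=\prod_{n,m}|x_n-y_m|,\qquad a=\sum_n x_n-\sum_m y_m .
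\label{mu}
\end{equation}
Starting from $\Phi_1(x,k)=\exp(ix_1k_1)$, set
\begin{equation}
\Phi_N(x,k)=\int d\mu(y,x)\,e^{iak_N}\,\Phi_{N-1}(y,\widetilde k),
\qquad \widetilde k=(k_1,\ldots,k_{N-1}).
\label{rec}
\end{equation}

\medskip\noindent
{\bf Theorem} (Guhr and Kohler). {\it For every $\beta>0$ and $N\ge1$, the
function $\Phi_N$ extends to an entire function of
$(x,k)\in\mathbb{C}^N\times\mathbb{C}^N$, invariant under permutations of
the $x_n$. It satisfies
\begin{align}
\Phi_N(x,0)&=\Phi_N(0,k)=1,\label{norm}\\
\Phi_N(x,k)&=\Phi_N(k,x),\label{sym}\\
\Delta_x\Phi_N(x,k)&=-k^2\,\Phi_N(x,k).\label{pde}
\end{align}
For $\beta=1,2,4$, it equals the integral~(\ref{group}) over $SO(N)$,
$U(N)$, $USp(2N)$, respectively, with normalized Haar measure.}

\medskip\noindent
For $\beta=4$, we regard $U$ as an $N\times N$ quaternion matrix. In all
three cases, $\Tr Mk=\sum_nM_{nn}k_n$ for self--adjoint $M$. The constant
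in Eq.~(\ref{mu}) corrects that of Ref.~\cite{GK} by a factor $2^{N-1}$,
see the appendix.

\subsection{Two Forms of the Measure}
\label{measure}

Put $P(z)=\prod_n(z-x_n)$ and $Q(z)=\prod_m(z-y_m)$. We expand their ratio
in partial fractions both ways,
\begin{equation}
\frac{Q(z)}{P(z)}=\sum_{n=1}^N\frac{w_n}{z-x_n},\qquad
\frac{P(z)}{Q(z)}=z-a-\sum_{m=1}^{N-1}\frac{\xi_m}{z-y_m}.
\label{pf}
\end{equation}
By interlacing, $w_n=Q(x_n)/P'(x_n)$ and $\xi_m=-P(y_m)/Q'(y_m)$ are
positive. Expanding $Q/P$ and $\log(P/zQ)$ to order $z^{-2}$ at infinity,
we get
\begin{equation}
\sum_nw_n=1,\qquad a=\sum_nw_nx_n,\qquad x^2=y^2+a^2+2\sum_m\xi_m .
\label{sums}
\end{equation}
Conversely, for any positive $w_n$ with sum one, the first right hand side
in Eq.~(\ref{pf}) has a zero between any two adjacent poles. For any real
$a$ and positive $\xi_m$, the second has a zero in each of the $N$
intervals cut out by its poles. Hence, on the domain~(\ref{interlace}),
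the map $y\mapsto w$ at fixed $x$ is a bijection onto the open simplex,
and the map $x\mapsto(a,\xi)$ at fixed $y$ is a bijection onto
$\mathbb{R}\times(0,\infty)^{N-1}$.

Both Jacobians are products of Vandermonde determinants. Passing from the
zeros of a monic polynomial to its coefficients contributes $V$ of the
zeros. Passing from the lowest $N-1$ coefficients to the values at $N-1$
fixed points contributes $V$ of these points. We apply this to $Q$ at
$x_1,\ldots,x_{N-1}$ and to $P$ at $y_1,\ldots,y_{N-1}$. The one remaining
coefficient of $P$ is $-a-\sum_my_m$. Thus
\begin{equation}
\left|\frac{\partial(w_1,\ldots,w_{N-1})}{\partial y}\right|
=\frac{V(y)V(x^{[N]})}{\prod_{n<N}|P'(x_n)|}=\frac{V(y)}{V(x)},
\qquad
\left|\frac{\partial(a,\xi)}{\partial x}\right|
=\frac{V(x)V(y)}{\prod_m|Q'(y_m)|}=\frac{V(x)}{V(y)} .
\end{equation}
Moreover, $\prod_nw_n=R/V(x)^2$ and $\prod_m\xi_m=R/V(y)^2$. The first
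change of variables therefore gives
\begin{equation}
d\mu(y,x)=d\rho(w),\qquad
d\rho(w)=\frac{\Gamma(N\theta)}{\Gamma(\theta)^N}
\prod_{n=1}^Nw_n^{\theta-1}\,dw_1\cdots dw_{N-1}.
\label{down}
\end{equation}
This is Dirichlet's probability measure. The second gives
\begin{equation}
d\gamma_N(x)\,d\mu(y,x)=d\gamma_{N-1}(y)\,d\gamma_1(a)\,d\sigma(\xi),
\qquad
d\sigma(\xi)=\prod_{m=1}^{N-1}
\frac{\xi_m^{\theta-1}e^{-\xi_m}}{\Gamma(\theta)}\,d\xi_m .
\label{up}
\end{equation}
Indeed, both sides are probability measures, and by Eq.~(\ref{sums}) both
are proportional to $e^{-x^2/2}V(x)V(y)R^{\theta-1}dx\,dy$. The point of
these formulae is that $\rho$ and $\sigma$ are permutation invariant and
depend on neither $x$ nor $y$.

\subsection{Derivation for the Three Groups}
\label{groups}

This step is in substance that of Ref.~\cite{GK}; see also
Refs.~\cite{Bar,Ner}. Clearly $I_1=\Phi_1$. Let $N\ge2$ and $x\in C_N$.
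Write $M=U^\dagger xU$, and let $\widetilde M$ be its upper left block of
size $N-1$. We replace $U$ by $U\diag(\widetilde U,1)$ and average over
$\widetilde U$ in the smaller group. This yields
\begin{equation}
I_N(x,k)=\int dU\,e^{iM_{NN}k_N}\,
I_{N-1}(\operatorname{spec}\widetilde M,\widetilde k).
\label{block}
\end{equation}
The last column $u$ of $U$ is distributed as a normalized Gaussian vector
in $\mathbb{R}^{\beta N}$. Hence the numbers $w_n=|u_n|^2$ have the law
$\rho$. Let $y$ correspond to this $w$. Then $M_{NN}=\sum_nw_nx_n=a$. The
block $\widetilde M$ represents the compression of $x$ to $u^\perp$. The
vector $v=(x-y_m)^{-1}u$ satisfies $u^\dagger v=0$ by Eq.~(\ref{pf}), and
$xv=y_mv+u$. Thus the $N-1$ distinct numbers $y_m$ are the eigenvalues of
$\widetilde M$. By Eq.~(\ref{down}), formula~(\ref{block}) is the
recursion~(\ref{rec}), so $I_N=\Phi_N$ for $x\in C_N$. Since $I_N$ is
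entire, it is the extension named in the theorem.

\section{Radial Functions for Arbitrary $\beta$}
\label{arbitrary}

We work with $F_N(x,k)=\Phi_N(x,-ik)$, which obeys the
recursion~(\ref{rec}) without the factor $i$. In Sec.~\ref{expansion} we
use Eq.~(\ref{down}) to expand $F_N$ in polynomials. In
Sec.~\ref{average} we use Eq.~(\ref{up}) to generalize Eq.~(\ref{one}).
The two results are combined in Sec.~\ref{finish}.

\subsection{Polynomial Expansion}
\label{expansion}

{\it We claim that $F_N=\sum_{d\ge0}F_{N,d}$, where $F_{N,d}(x,k)$ is a
real polynomial, symmetric in the $x_n$ and homogeneous of degree $d$ in
$x$ and in $k$ separately. Moreover, $F_{N,0}=1$ and}
\begin{equation}
|F_{N,d}(x,k)|\le\frac{\left(\|x\|_\infty\|k\|_1\right)^d}{d!},
\qquad x,k\in\mathbb{C}^N .
\label{bound}
\end{equation}

For $N=1$ this is the exponential series. Assume the claim for $N-1$. For
any $x\in\mathbb{C}^N$ and $w$ in the simplex, let $y$ be the zeros of
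$Q(z)=\sum_nw_nP(z)/(z-x_n)$, and let $a=\sum_nw_nx_n$. Define
\begin{equation}
F_{N,d}(x,k)=\int d\rho(w)\sum_{j=0}^d\frac{(ak_N)^j}{j!}\,
F_{N-1,d-j}(y,\widetilde k).
\label{Fd}
\end{equation}
The coefficients of $Q$ give $e_r(y)=\sum_nw_n\,e_r(x^{[n]})$. Hence the
integrand is a real polynomial in $x,k,w$, homogeneous of degree $d$ in
$x$ and in $k$. It is unchanged when $x$ and $w$ are permuted together.
Its integral is therefore a polynomial of the required kind.

If $|z|>\|x\|_\infty$, then $zQ(z)/P(z)=\sum_nw_n/(1-x_n/z)$ has positive
real part. Thus $\|y\|_\infty\le\|x\|_\infty$. As also
$|a|\le\|x\|_\infty$, the bound~(\ref{bound}) follows from the binomial
theorem. We may now sum Eq.~(\ref{Fd}) over $d$ under the integral. For
$x\in C_N$, Eq.~(\ref{down}) identifies the sum with $F_N$, and the claim
is proved.

Consequently, the series
\begin{equation}
\Phi_N(x,k)=\sum_{d\ge0}i^dF_{N,d}(x,k)
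\label{series}
\end{equation}
converges locally uniformly on $\mathbb{C}^{2N}$. This gives the entire
extension, the permutation invariance and the normalization~(\ref{norm}).

\subsection{Gaussian Average}
\label{average}

For real $k$ and a symmetric polynomial $f$, put
\begin{equation}
(T_Nf)(k)=e^{-k^2/2}\int d\gamma_N(x)\,f(x)\,F_N(x,k).
\end{equation}
This integral and those below converge absolutely by Eq.~(\ref{bound}).
{\it We claim that}
\begin{equation}
(T_Nf)(k)=f(k)+\text{a polynomial of degree less than $d$},
\qquad f\in\cP_d .
\label{key}
\end{equation}

For $N=1$ this is Eq.~(\ref{one}). For $N\ge2$, we insert the recursion
and use Eq.~(\ref{up}),
\begin{equation}
(T_Nf)(k)=e^{-k^2/2}\int d\gamma_{N-1}(y)\,d\gamma_1(a)\,
g(y,a)\,F_{N-1}(y,\widetilde k)\,e^{ak_N},
\qquad g(y,a)=\int d\sigma(\xi)\,f(x).
\label{step}
\end{equation}
Here $x$ is a function of $(y,a,\xi)$. Multiplying the second
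expansion~(\ref{pf}) by $Q(z)$ and comparing coefficients, we find
\begin{equation}
e_r(x)=e_r(y,a)-\sum_m\xi_m\,e_{r-2}(y^{[m]}).
\end{equation}
Hence $f(x)-f(y,a)$ is a polynomial in $y,a,\xi$ whose degree in $(y,a)$
is less than $d$. It is unchanged when $y$ and $\xi$ are permuted
together. So $g$ is a polynomial, symmetric in $y$, which differs from
$f(y,a)$ only in degrees less than $d$. Write
$g=\sum_{j=0}^dg_j(y)a^j$ with $g_j\in\cP_{d-j}$. By Eq.~(\ref{step}) and
induction,
\begin{equation}
(T_Nf)(k)=\sum_j(T_{N-1}g_j)(\widetilde k)\,(T_1a^j)(k_N)
\equiv\sum_jg_j(\widetilde k)\,k_N^j\equiv f(k)
\end{equation}
modulo polynomials of degree less than $d$. This proves Eq.~(\ref{key}).

\subsection{Symmetry and Differential Equation}
\label{finish}

We fix $N$, abbreviate $F_{N,d}$ to $F^{(d)}$, and set $F^{(d)}=0$ for
$d<0$. Define $H_d$ by $e^{-t^2k^2/2}F_N(x,tk)=\sum_dt^dH_d(x,k)$, that
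is,
\begin{equation}
H_d=\sum_{j\ge0}\frac{(-k^2/2)^j}{j!}\,F^{(d-2j)}
=F^{(d)}-\frac{k^2}{2}F^{(d-2)}+\cdots .
\label{H}
\end{equation}
For real $k$, we have $H_d(\cdot,k)\in\cP_d$, and Eq.~(\ref{H}) displays
its homogeneous parts in $x$. We replace $k$ by $tk$ in Eq.~(\ref{key})
and integrate term by term, as Eq.~(\ref{bound}) allows. The coefficient
of $t^d$ reads
\begin{equation}
\langle f,H_d(\cdot,k)\rangle=f_d(k),\qquad f\in\cP_d ,
\label{repro}
\end{equation}
where $f_d$ is the homogeneous part of $f$ of degree $d$. In particular,
$H_d$ is orthogonal to $\cP_{d-1}$.

To obtain the {\it symmetry}, choose $f=H_d(\cdot,l)$ with real $l$. Then
\begin{equation}
F^{(d)}(k,l)=\langle H_d(\cdot,l),H_d(\cdot,k)\rangle .
\end{equation}
The right hand side is symmetric in $k$ and $l$. Hence so is the
polynomial $F^{(d)}$, and the series~(\ref{series}) gives
Eq.~(\ref{sym}).

To obtain the {\it differential equation}, put $h=(L+d)H_d$. By
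Eq.~(\ref{L}), both $h$ and $(L+d)h$ lie in $\cP_{d-1}$, and
\begin{equation}
\langle h,h\rangle=\langle(L+d)h,H_d\rangle=0 .
\end{equation}
Thus $h=0$. Its part of degree $d-2$ in $x$ is, by Eq.~(\ref{H}),
\begin{equation}
\Delta_xF^{(d)}-k^2F^{(d-2)}=0 .
\end{equation}
This polynomial identity holds for complex $k$ as well. Differentiating
the series~(\ref{series}) term by term, we arrive at Eq.~(\ref{pde}). The
theorem is proved.

\section{Connection to Calogero--Moser Models}
\label{calogero}

The properties~(\ref{norm}) to~(\ref{pde}) do not determine a function
uniquely, since $\Phi_N(-x,k)$ has them too. The multivariate Bessel
function of the later literature is singled out by the full set of
commuting Calogero--Moser operators. Although the theorem does not require
it, we show that Eq.~(\ref{repro}) yields their eigenvalue equations as
well. The operators are
\begin{equation}
A_r=\sum_nD_n^r,\qquad
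D_n=\partial_n+\theta\sum_{m\ne n}\frac{1}{x_n-x_m}(1-s_{nm}),
\qquad r=1,2,\ldots,
\end{equation}
where $s_{nm}$ exchanges $x_n$ and $x_m$. We quote the rule for
integration by parts~\cite{Dun,Ros2}: on polynomials, the adjoint of $D_n$
with respect to $W(x)dx$ on $\mathbb{R}^N$ is $x_n-D_n$.

Put $p_r(x)=\sum_nx_n^r$ and let $d\ge r$. The operator $A_r$ maps $\cP_d$
to $\cP_{d-r}$. Its adjoint maps $f\in\cP_{d-r}$ to $p_rf$ plus an element
of $\cP_{d-1}$. Using Eq.~(\ref{repro}) twice, we get
\begin{equation}
\langle f,A_rH_d\rangle=p_r(k)f_{d-r}(k)=\langle f,p_r(k)H_{d-r}\rangle ,
\qquad f\in\cP_{d-r}.
\end{equation}
Hence $A_rH_d=p_r(k)H_{d-r}$. The leading parts give
$A_rF^{(d)}=p_r(k)F^{(d-r)}$, which is trivially true for $d<r$. Summing
over $d$, we find $A_rF_N=p_r(k)F_N$ for all $r$. Opdam~\cite{Opd} showed
that this system has exactly one permutation invariant entire solution
with value one at $x=0$. Thus $F_N$ is the multivariate Bessel function.

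\section{Summary and Conclusion}
\label{summary}

The theorem of Guhr and Kohler comes from reading the ratio of two
interlacing polynomials in both directions. The expansion of $Q/P$ shows
that the recursion produces polynomials in each degree. The expansion of
$P/Q$ shows that its Gaussian adjoint preserves leading terms. Together
they give Eq.~(\ref{repro}). The symmetry in $x$ and $k$ is then the
symmetry of a scalar product, and the differential equation is the
vanishing of a norm. Jack polynomials, kernel identities, limit
transitions and continuation in $\beta$ are not needed, and Dunkl
operators enter only the supplement in Sec.~\ref{calogero}.

\appendix

\section{Two Remarks on the Original Derivation}

Both remarks refer to the preprint version of Ref.~\cite{GK}. First, the
constant given there for general $\beta$ is $2^{N-1}$ times that in
Eq.~(\ref{mu}). This is incompatible with the
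normalization~(\ref{norm}) required there. For $N=\beta=2$, for example,
the normalized measure is $dy/(x_2-x_1)$.

Second, App.~E of Ref.~\cite{GK} compares the iterated integrals for
$\Phi_N(x,k)$ and $\Phi_N(k,x)$ by identifying their weights $w$ on every
level. Its Eq.~(E.7) asserts that the exponents then agree pointwise,
because the integrals agree for $\beta=1,2,4$. This fails for $N=3$. With
weights $(w_1,w_2,w_3)$ on the first level and $(1/2,1/2)$ on the second,
the exponent is $i$ times
\begin{equation}
k_3\sum_nw_nx_n+\frac{k_1+k_2}{2}\sum_n(1-w_n)x_n .
\end{equation}
The coefficient of $x_1k_3$ is $w_1$, while that of $x_3k_1$ is
$(w_1+w_2)/2$. These differ unless $w_1=w_2$. The symmetry holds only
after integration, as proved in Sec.~\ref{finish}.

\end{document}
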